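# Critical Screening for All Levels of the Yukawa Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comparison equations are used to locate the critical screening parameters $\alpha_{nl}$ of all bound states in the Yukawa potential. We prove that $n<\sqrt{4/(\pi\alpha_{nl})}<n+1/20+3l/5$ for every level. We also prove that $n^2\alpha_{nl}$ equals an explicit function of $(l+\frac12)/n$, with a relative error of order $1/[n(l+\ln(n+1))]$ uniformly in both quantum numbers. For $l\ll n$ the leading term of this error is found in closed form. No numerical solution of the Schrödinger equation is involved.

## I. Introduction

A screened Coulomb field holds only finitely many bound states, and they leave the spectrum one by one as the screening grows. The standard model of this effect in plasma, solid-state and nuclear physics is the radial Hamiltonian

$$H=-\frac12\frac{d^2}{dr^2}+\frac{l(l+1)}{2r^2}-\frac{e^{-\alpha r}}{r}.\tag{1}$$

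We label its levels by the principal quantum number $n$ and by $l=0,\dots,n-1$, so that the number of radial nodes is $j=n-l-1$. The level $(n,l)$ has negative energy exactly when $\alpha$ is below a critical value $\alpha_{nl}$.

Yukalov, Yukalova and Oliveira [1] obtained $\alpha_{10}\approx1.1906$ by self-similar renormalization. Their calculation is analytic, but it concerns the ground state and has no error bound. Individual thresholds are known from numerical integration and resummed perturbation theory [2–5], and tables with 60 digits now cover screening lengths up to 1000 and $l\le20$ [6]. The dependence on $n$ and $l$ has been described by fitted formulas [7] and by WKB approximations without error control [8].

Rigorous results are coarser. The limit $n^2\alpha_{n0}\to4/\pi$ follows from Chadan's asymptotic formula [9], and potential envelopes [10] give $n^2\alpha_{nl}\ge2/e$. The closed-form limits of Brau and Calogero [11] determine the number of $s$ states up to terms that grow logarithmically with the coupling. Recently Wang, Jia, Wu and Chen [12] proved $n^2\alpha_{n0}\ge1.13611$, which is optimal for scaled Hulthén majorants.

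In this paper we prove two statements covering all levels. The first is

$$\boxed{\ \frac{4}{\pi\left(n+\frac1{20}+\frac{3l}5\right)^2}<\alpha_{nl}<\frac{4}{\pi n^2}\ }\tag{2}$$

For $s$ levels, the lower bound improves that of Ref. [12] at every $n$, and the logarithmic uncertainty of Ref. [11] is replaced by one twentieth of a level. The second statement is

$$\boxed{\ n^2\alpha_{nl}={\cal A}\!\left(\frac{l+1/2}{n}\right)\left[1+O\!\left(\frac1{n\,[\,l+\ln(n+1)]}\right)\right]\ }\tag{3}$$

with an absolute constant in the remainder. The function ${\cal A}$ on $[0,1]$ is given parametrically by

$${\cal A}\!\left(\frac{y}{{\cal N}(y)}\right)=2{\cal N}(y)^2,\qquad {\cal N}(y)=y+\frac1\pi\int_0^\infty\left(xe^{-x}-y^2\right)_+^{1/2}\frac{dx}{x},\tag{4}$$

where $0\le y\le e^{-1/2}$. In particular, ${\cal A}(0)=4/\pi$ and ${\cal A}(1)=2/e$. The main term of Eq. (3) is the zero-energy WKB rule with Langer's correction [8,13]. What is new is the uniform error bound and the explicit leading error, which shows that the order of the bound cannot be improved.

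In Sec. II we calculate the phase at a turning point in a nearly exponential tail. In Sec. III the Yukawa threshold problem is transformed to a finite interval. In Sec. IV we prove Eq. (2). In Sec. V we derive a corrected quantization rule and obtain Eq. (3) from it.

## II. Phase at a Turning Point

The potential is left unspecified in this section. The Liouville transformation to a Bessel equation and the weighted error estimates follow the method of Olver [14]; a related reduction for exponential tails was made in Ref. [15]. We need the first correction to the phase, uniformly in the Bessel order, including orders that tend to zero. Standard facts about Bessel functions are taken from Ref. [16].

Consider

$$w_{tt}+Pw=0,\qquad P=\lambda^2\left(e^{u(t)}-1\right),\tag{5}$$

on a left half-line where $u$ increases from $-\infty$. Let $w$ be the solution decaying as $t\to-\infty$. Where $P>0$, put $\xi=\int\sqrt P\,dt$, measured from the turning point $u=0$, and write

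$$P^{1/4}w=\varrho\sin\theta,\qquad (P^{1/4}w)_\xi=\varrho\cos\theta .$$

The branch is fixed by requiring the integer part of $\theta/\pi$ to be the number of zeros that $w$ has passed. Then

$$\theta_t=\sqrt P+\Omega\sin^2\theta,\qquad(\ln\varrho)_t=-\Omega\sin\theta\cos\theta,\qquad\Omega=P^{-1/4}\left(P^{-1/4}\right)_{tt}.\tag{6}$$

Let $X$ be a large parameter and $L=10\ln X$. The symbol $\tilde O$ denotes a bound that holds up to a fixed power of $\ln X$, uniformly in all other parameters. Assume that $m(u)=dt/du$ is analytic for $|{\rm Re}\,u|\le L+1$, $|{\rm Im}\,u|\le1$, and that in this rectangle

$$\frac{m(u)}{m(0)}=1+\eta u+\tilde O(X^{-2}),\qquad|\eta|\le\frac1X,\qquad\nu\equiv2\lambda m(0)\ge\frac1X.\tag{7}$$

We shall prove that, at the point $u=L$,

$$\theta=\xi+\frac\pi4+\pi\eta B(\nu)+\tilde O\!\left(\frac{\varepsilon}{X}\right),\qquad\varepsilon\equiv\frac1{X(1+\nu)},\tag{8}$$

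where

$$B(\nu)=\nu\ln\nu-\nu\frac{\Gamma'(\nu)}{\Gamma(\nu)}-\frac12=\int_0^\infty\left(\frac12\coth\frac{s}{2\nu}-\frac\nu s\right)e^{-s}ds .\tag{9}$$

The second form is Binet's formula. Its bracket is an increasing concave function of $s/\nu$ that vanishes at zero. Hence $B$ decreases from $B(0)=1/2$, behaves as $1/(12\nu)$ at infinity, and satisfies $|\nu B'|\le B$. In particular, $B$ lies between two positive multiples of $1/(1+\nu)$.

*Change of variable.* Put $\Xi(u)=\int_0^u\sqrt{e^s-1}\,ds$ and define $v(u)$ by

$$\Xi(v)=\int_0^u\frac{m(s)}{m(0)}\sqrt{e^s-1}\,ds\equiv\Xi(u)\,[1+\omega(u)].\tag{10}$$

The function $\zeta=\Xi^{2/3}$ is proportional to $u$ near zero, to $e^{u/3}$ at $+\infty$, and to $(-u)^{2/3}$ at $-\infty$. In a sufficiently thin fixed strip about the real axis it is therefore analytic, with $\zeta/\zeta'=O(1+|u|)$ and $\zeta''/\zeta'=O(1)$. On the part of this strip inside the rectangle, $\omega$ is analytic and is $\tilde O(1/X)$. Solving $\zeta(v)=\zeta(u)(1+\omega)^{2/3}$ by the inverse function theorem gives

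$$v=u+\eta f(u)+\tilde O(X^{-2}),\qquad f(u)=\frac{1}{\sqrt{e^u-1}}\int_0^us\sqrt{e^s-1}\,ds .\tag{11}$$

This holds in a complex neighbourhood of $[-L,L]$ of fixed width, so it may be differentiated. The derivative $\sigma=dt/dv$ satisfies

$$\sigma=\frac{m(u)}{v_u}=m(0)\sqrt{\frac{e^v-1}{e^u-1}} .\tag{12}$$

On the interval between $v_\pm=v(\pm L)$, the function $W=\sigma^{-1/2}w$ obeys

$$W_{vv}+(\Pi+\Delta)W=0,\qquad\Pi=\frac{\nu^2}4(e^v-1),\tag{13}$$

$$\Delta=\tfrac12(\ln\sigma)_{vv}-\tfrac14(\ln\sigma)_v^2=-\tfrac12\eta f'''(v)+\tilde O(X^{-2}).$$

Also $P^{1/4}w=\Pi^{1/4}W$ and $d\xi=\sqrt\Pi\,dv$, so the phase can be read off from $W$.

*Bessel bounds.* For $\Delta=0$ the solutions are $J=J_\nu(z)$ and $Y=Y_\nu(z)$, where $z=\nu e^{v/2}$ and $JY_v-J_vY=1/\pi$. In the forbidden region, comparison with equations having constant coefficients gives

$$\sqrt{-P}\le\frac{w_t}{w}\le\lambda,\qquad\sqrt{-\Pi}\le\frac{J_v}J\le\frac\nu2 .\tag{14}$$

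There are a function ${\cal M}$ and a nonincreasing function ${\cal E}$, bounded below by a positive constant, such that

$$|J|\le{\cal M}/{\cal E},\qquad|Y|\le{\cal M}{\cal E},\qquad\int_{v_-}^{v_+}{\cal M}^2dv=\tilde O\!\left(\frac1{1+\nu}\right),\tag{15}$$

and ${\cal M}^2(v_-)$ obeys the same bound as the integral.

For $\nu<1$, take ${\cal E}=\max(1,z^{-\nu})$ and ${\cal M}=C(1+|\ln z|)$.

For $\nu\ge1$ and $z\le\nu$, take ${\cal E}^2=|Y|/J$ and ${\cal M}^2=J|Y|$. Here $Y<0<Y_v$, so the Wronskian and Eq. (14) give $J|Y|\le1/(\pi\sqrt{-\Pi})$. For $z>\nu$, keep ${\cal E}$ at its value at $z=\nu$, which lies between positive constants because $Y_\nu(\nu)/J_\nu(\nu)\to-\sqrt3$. Take there ${\cal M}^2=C(J^2+Y^2)$ and use $J^2+Y^2\le1/(\pi\sqrt\Pi)$ [16, §13.74]. Thus ${\cal M}^2=O(\nu^{-1}|e^v-1|^{-1/2})$ on both sides, and Eq. (15) follows.

*Perturbed solution.* By Eqs. (12) and (14), at $v_-$ we have

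$$\delta\equiv W_v/W-J_v/J=O\big((1+\nu)X^{-10}\big).$$

We normalize $W$ to have at $v_-$ the same value and derivative as $J-\beta Y$, where $\beta=-\pi\delta J^2/(1-\pi\delta JY)$. Equation (15) gives $\beta{\cal E}^2(v_-)=\tilde O(X^{-10})$. Since $J(v_-)\le(ez/2\nu)^\nu\le e^{-\nu}$, we also have $\beta=O(\varepsilon X^{-9})$.

Variation of constants yields $W=c_1J-c_2Y$, with

$$c_1=1+\pi\int_{v_-}^v\Delta\,YW\,dv,\qquad c_2=\beta+\pi\int_{v_-}^v\Delta\,JW\,dv .$$

Use the norm $\|W\|=\sup|W|{\cal E}/{\cal M}$. Because ${\cal E}$ is nonincreasing, the integral operator in this equation for $W$ has norm at most $2\pi\int|\Delta|{\cal M}^2dv=\tilde O(\varepsilon)$. Hence $\|W-J\|=\tilde O(\varepsilon+X^{-10})$, and at $v_+$

$$c_1=1+\tilde O(\varepsilon),\qquad c_2=-\frac{\pi\eta}2\int_{v_-}^{v_+}f'''J^2dv+\tilde O(\varepsilon/X).\tag{16}$$

For the Bessel equation with $z\ge\max(1,2\nu)$, the integral of $|\Omega|$ from $z$ to infinity is $O(1/z)$. By Eq. (6) and Hankel's asymptotic formulas, $J$ and $-Y$ have equal amplitudes up to a factor $1+O(1/z)$, and their phases are $\xi+\pi/4$ and $\xi+3\pi/4$ up to $O(1/z)$. At $v_+$ we have $1/z=O(\varepsilon X^{-3})$. Therefore

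$$\theta=\xi+\frac\pi4+\arctan\frac{c_2}{c_1}+O(\varepsilon X^{-3}).\tag{17}$$

No multiple of $\pi$ is lost here. If $\Delta$ and $\beta$ are multiplied by a parameter in $[0,1]$, the estimates remain valid and $\theta$ varies continuously. At the value zero of the parameter, $W=J$, whose $k$th zero has $\xi+\pi/4=k\pi+o(1)$ as $k\to\infty$.

*Evaluation of the integral.* As $v\to-\infty$, $f=v^2/2+{\rm const}+O(v^2e^v)$. As $v\to+\infty$,

$$f_0\equiv f-2v+4=c\,e^{-v/2}+O(ve^{-v}),\qquad c=2\pi(1-\ln2).$$

The constant $c$ is minus the derivative at $\mu=0$ of the analytic continuation of

$$\int_0^\infty e^{-\mu s}\sqrt{e^s-1}\,ds=\frac{\Gamma(\mu-\frac12)\Gamma(\frac32)}{\Gamma(\mu+1)} .$$

Both expansions may be differentiated, so $f'''=O(e^{-|v|/3})$. Since $J^2\le1$ and $\int_{-\infty}^\infty J^2dv=1/\nu$, the integral in Eq. (16) can be extended to the whole line within the stated error.

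The definition of $f$ implies $2\Pi f_0'+\Pi'f_0=-\frac12\nu^2(v-2)$. The function $I=J^2$ obeys $I'''+4\Pi I'+2\Pi'I=0$. Consequently

$$\frac d{dv}\left[f_0''I-f_0'I'+f_0(I''+4\Pi I)\right]=f'''I-\nu^2(v-2)I .$$

The bracket vanishes at $-\infty$. At $+\infty$ it tends to $c\nu/\pi$, because $I''+4\Pi I=2J_v^2+2\Pi J^2\sim z/\pi$. Differentiating the Weber–Schafheitlin integral

$$\int_0^\infty\frac{J_\nu^2(z)}{z^{1+\mu}}dz=\frac{\Gamma(1+\mu)\,\Gamma(\nu-\mu/2)}{2^{1+\mu}\,\Gamma^2(1+\mu/2)\,\Gamma(\nu+1+\mu/2)}$$

at $\mu=0$ gives $\nu^2\int vJ^2dv=2\nu\ln2-2B(\nu)$. Thus

$$\int_{-\infty}^\infty f'''J^2dv=2\nu(1-\ln2)+2\nu\ln2-2B(\nu)-2\nu=-2B(\nu).$$

Together with Eqs. (16) and (17), this proves Eq. (8).

## III. Yukawa Potential

For a given level, introduce

$$x=\alpha_{nl}r,\qquad g=\frac2{\alpha_{nl}},\qquad N=\sqrt{\frac4{\pi\alpha_{nl}}},\qquad q=\frac{e^{-x}}x .$$

By Sturm oscillation theory, the threshold is characterized by the existence of a solution of

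$$\psi''+\left[gq-\frac{l(l+1)}{x^2}\right]\psi=0\tag{18}$$

that behaves as $x^{l+1}$ at zero and as $x^{-l}$ at infinity, and has exactly $j$ positive zeros.

We apply the Darboux transformation $\chi=\psi'+l\psi/x$, for which

$$(x^l\psi)'=x^l\chi,\qquad(x^{-l}\chi)'=-gq\,x^{-l}\psi .\tag{19}$$

Between consecutive zeros of $x^l\psi$, the origin included, $\chi$ has a zero by Rolle's theorem. It has only one, since $x^{-l}\chi$ is strictly monotone there. Beyond the last zero of $\psi$, the function $x^{-l}\chi$ tends monotonically to zero and so does not vanish. Hence $\chi$ also has exactly $j$ positive zeros. Eliminating $\psi$ gives

$$\chi''+\left(1+\frac1x\right)\chi'+\left(gq-\frac lx-\frac{l^2}{x^2}\right)\chi=0 .$$

Now put

$$p=\frac\pi2e^{-x},\qquad\phi=\frac12\int_0^x\sqrt{\frac px}\,dx=\frac\pi2\,{\rm erf}\sqrt{\frac x2},\qquad Z=q^{-1/4}\chi .\tag{20}$$

On $0<\phi<\pi/2$ the equation becomes

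$$-Z_{\phi\phi}+VZ=4N^2Z,\qquad V=\frac{3x^2+6x-1+16lx+16l^2}{4px}.\tag{21}$$

Near $\phi=0$, $Z$ is $\phi^{2l+1/2}$ times an even analytic function. At the other end, Eq. (19) gives $\chi,\chi'=O(q)$, so that $Z=O(q^{3/4})$ and $Z_\phi=O(q^{1/4})$.

We compare $V$ with the Pöschl–Teller potentials

$$V_b=\frac{4l^2-\frac14}{\sin^2\phi}+\frac{b^2-\frac14}{\cos^2\phi},\qquad b\ge1 .\tag{22}$$

The eigenfunction with $j$ zeros is

$$Z_b=(\sin\phi)^{2l+1/2}(\cos\phi)^{b+1/2}P_j^{(2l,b)}(\cos2\phi),$$

where $P_j^{(2l,b)}$ is a Jacobi polynomial. Its eigenvalue is $(2n+b-1)^2$. The Wronskian of $Z$ and $Z_b$ vanishes at both ends, so Sturm's comparison theorem applies to the end intervals as well as to the interior ones.

Suppose that $V>V_1$ and $N\le n$. Then $Z_1$ has a zero inside each of the $j+1$ intervals on which $Z$ keeps its sign, which is impossible. Exchanging the roles of the two functions gives the corresponding statement for $V<V_b$. Thus

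$$V_1<V<V_b\quad\text{implies}\quad n<N<n+\frac{b-1}2 .\tag{23}$$

## IV. Two-Sided Bounds

To prove Eq. (2), it remains to verify the hypothesis of Eq. (23) with $b=1.1+1.2\,l$. The decimals below are values of elementary functions at the indicated points.

Define $h(x)$ by $\cot\phi=h\sqrt{p/x}$. For a positive trial function $k(x)$, define $\phi_k\in(0,\pi/2)$ similarly by $\cot\phi_k=k\sqrt{p/x}$. Differentiation gives

$$\phi_k'-\phi'=\frac{\sqrt{p/x}}{2(x+pk^2)}\,R,\qquad R=(1+x)k-2xk'-x-pk^2 .\tag{24}$$

The difference $\phi_k-\phi$ vanishes at zero if $k(0)>0$, and at infinity if $k$ is bounded. Therefore, if $R$ keeps its sign on an interval $(0,x_0]$, then $h-k$ has that sign there. If $R$ keeps its sign on $[x_0,\infty)$, then $h-k$ has the opposite sign there. We use four trial functions.

1. For $k=2/\pi$, we have $\pi R/(2x)=1+(1-e^{-x})/x-\pi/2>0$ on $(0,1]$.

2. For $k=(2/\pi)e^{x/6}$, we have $\pi R/(2x)=\int_{-2/3}^{1/6}e^{sx}ds+\frac23e^{x/6}-\pi/2$. This is convex, and is below $-0.07$ at both $x=0$ and $x=1$.

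3. For $k=(x+1)/(x+2)$, we have $(x+2)^2R=2-x-p(x+1)^2$. This is negative for $x\ge4/5$, since $p(x+1)^2>1.9$ on $[4/5,2]$.

4. For $k=(x+2)/(x+3)$, we have $(x+3)^2R=6-p(x+2)^2\ge6-9\pi/(2e)>0$ for $x\ge1$.

It follows that

$$\frac2\pi\le h\le\frac2\pi e^{x/6}\ \ (x\le1),\qquad h\ge\frac{x+1}{x+2}\ \ \left(x\ge\tfrac45\right),\qquad h\le\frac{x+2}{x+3}\ \ (x\ge1).\tag{25}$$

In particular, $2/\pi\le h<1$ everywhere. For $x\le1$, the inequality $\sinh s\ge s$ also gives

$$p^2h^2\le e^{-5x/3}\le1-\tfrac53xe^{-x}.\tag{26}$$

In terms of $h$, the potentials satisfy

$$4px(V-V_1)=F+16lx+16l^2G,$$

$$4px(V_b-V_1)=(0.84+10.56\,l+5.76\,l^2)K,$$

where

$$F=3x^2+6x-1-2px+p^2h^2-\frac{3x^2}{h^2},\qquad G=1-px-p^2h^2,\qquad K=px+\frac{x^2}{h^2}.$$

Since $32/\pi<10.56$ and $16/\pi<5.76$, it suffices to show that for all $x>0$

$$K\ge\frac\pi2x,\qquad0\le G\le\frac x2,\qquad0<F<0.84K .\tag{27}$$

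*The bound on $K$.* It is equivalent to $h^{-2}\ge\frac\pi2(1-e^{-x})/x$. For $x\le1$ we have $h^{-2}\ge\frac{\pi^2}4e^{-1/3}>\frac\pi2$, which is enough. For $x\ge1$ we have $h^{-2}>1>\frac\pi2(1-e^{-1})$.

*The bounds on $G$.* For $x\le1$, positivity follows from Eq. (26) and $5/3>\pi/2$. For $x\ge1$ we have $px+p^2h^2<0.58+0.34<1$. The upper bound is immediate for $x\ge2$. For $x\le2$, the inequality $h\ge2/\pi$ gives

$$\frac{e^xG}x\le\frac{2\sinh x}x-\frac\pi2\le0.43+0.41x^2\le\frac12\left(1+x+\frac{x^2}2\right)\le\frac{e^x}2 .$$

*The lower bound on $F$.* The function $F$ increases with $h$. On $(0,4/5]$,

$$\frac Fx\ge6-\left(\frac{3\pi^2}4-3\right)x-\pi e^{-x}-\int_0^2e^{-sx}ds .$$

The right-hand side is concave, equals $4-\pi$ at zero, and exceeds $0.06$ at $x=4/5$. For $x\ge4/5$,

$$F\ge2-\frac3{(x+1)^2}-\frac\pi e+e^{-2x}.$$

On $[4/5,1]$ this exceeds $2-0.926-1.156+0.135>0$. For $x\ge1$ it exceeds $2-0.75-1.156>0$.

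*The upper bound on $F$.* We have

$$0.84K-F=2.84\,px+\frac{3.84x^2}{h^2}-p^2h^2-(3x^2+6x-1).$$

For $x\le1$, Eqs. (25) and (26) give

$$\frac{0.84K-F}x\ge6.12e^{-x}+9.47xe^{-x/3}-3x-6 .$$

The second derivative of the right-hand side is $e^{-x/3}[6.12e^{-2x/3}-9.47(6-x)/9]$. The bracket is convex and is negative at $x=0$ and $x=1$. Hence the right-hand side is concave on $[0,1]$. It equals $0.12$ at $x=0$ and exceeds $0.03$ at $x=1$, so it is positive.

For $x\ge1$, Eq. (25) gives $0.84K-F\ge F_1+F_2$, where

$$F_1=0.84x^2+1.68x-10.52+15.36\,\frac{x+3}{(x+2)^2},\qquad F_2=2.84\,px-p^2>0 .$$

The function $F_1$ is convex, with $F_1(1)>-1.18$, $F_1'(1)>0.5$ and $F_1(2)=1$. This settles $x\ge2$. On $[1,2]$ the function $F_2$ is concave, with $F_2(1)>1.30$ and $F_2(2)>1.16$. Therefore $F_1+F_2>0.12+0.36(x-1)>0$ there.

All of Eq. (27) is now established. Equation (23) gives $n<N<n+1/20+3l/5$, which is Eq. (2).

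For $l=0$ both sides of Eq. (2) are asymptotic to $4/(\pi n^2)$, so the constant $4/\pi$ is sharp. The lower bound gives $n^2\alpha_{n0}>1.154$ for every $n$. The published values $\alpha_{10}=1.190612$ and $\alpha_{20}=0.310209$ [4] correspond to $N-n=0.034$ and $0.026$, so the constant $1/20$ is close to the best possible. Equation (2) also shows that the number of bound $s$ states is exactly the integer part of $\sqrt{4/(\pi\alpha)}$ whenever the fractional part of this quantity is at least $1/20$.

## V. Critical Screening

When $l$ is comparable with $n$, the interval (2) is wide, and its lower end can fall below the envelope bound $2/(en^2)$. We now obtain a formula that is accurate for all ratios $l/n$.

Langer's substitution $t=\ln x$, $w=x^{-1/2}\psi$ turns Eq. (18) into

$$w_{tt}+Pw=0,\qquad P=gxe^{-x}-\lambda^2,\qquad\lambda=l+\tfrac12 .\tag{28}$$

The solution $w$ decays at both ends and has $j$ zeros. This requires $g>e\lambda^2$, so there are two turning points. Let $X>1$ be the outer one, so that $Xe^{-X}=\lambda^2/g$, and put $\Phi=\int P_+^{1/2}dt$. We claim that, for all levels,

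$$\boxed{\ \frac\Phi\pi=j+\frac12-\frac1XB\!\left(\frac{2l+1}X\right)+O\!\left(\frac1{\sqrt X\,(l+X)}\right)\ }\tag{29}$$

with an absolute constant in the remainder.

*Large $X$.* Let $X\ge X_0$, where $X_0$ is a sufficiently large constant. Equation (28) has the form (5) with $u=\ln(gxe^{-x}/\lambda^2)$, and we apply Sec. II on each side of $x=1$.

On the inner side, $m=1/(1-x)$. Throughout the complex rectangle, the small root of $xe^{-x}=Xe^{-X}e^u$ is $O(X^{11}e^{-X})$. Thus Eq. (7) holds with $\eta=0$ and $\nu\ge2\lambda$.

On the outer side we reverse the direction of $t$, and then $m=1/(x-1)$. The equation $x=X-u+\ln(x/X)$ is solved by contraction, giving $x=X-u+\tilde O(1/X)$ in the rectangle. Thus Eq. (7) holds with $\eta=1/X$ and $\nu=2\lambda/(X-1)$.

Between the two points where $u=L$, we have $P\ge\frac12gxe^{-x}$. Hence $|\Omega|\le C(1+x^2)(gxe^{-x})^{-1/2}$, and on this interval

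$$\int|\Omega|\,dt=O\left(Xe^{-L/2}/\lambda\right)=O\left(X^{-4}/\lambda\right).$$

At any point of this interval, the phases counted from the two ends add up to $(j+1)\pi$. Equations (6) and (8) therefore give

$$\Phi+\frac\pi2+\frac\pi XB\!\left(\frac{2\lambda}{X-1}\right)=(j+1)\pi+\tilde O\!\left(\frac1{X(\lambda+X)}\right).$$

Because $|\nu B'|\le B$, replacing $X-1$ by $X$ in the argument of $B$ stays within this error. This proves Eq. (29) for $X\ge X_0$.

*Bounded $X$.* Here we use the ordinary Bohr–Sommerfeld theorem, in its form valid down to the bottom of the well [17–19]. Let $U$ be a real-analytic potential with bounded derivatives that tends to zero at infinity and whose only critical point is a nondegenerate minimum. For fixed $E_*<0$, the eigenvalues $E_j\le E_*$ of $-\hbar^2d^2/dt^2+U$, numbered from $j=0$, satisfy

$$\int(E_j-U)_+^{1/2}dt=\pi\hbar\left(j+\tfrac12\right)+O(\hbar^2)$$

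as $\hbar\to0$, uniformly in $j$.

Take $U=-\exp(t-e^t)$ and $\hbar=g^{-1/2}$. For $X\le X_0$ we have $E_j=-\lambda^2/g\le-X_0e^{-X_0}$. Hence $\Phi/\pi=j+\frac12+O(1/\lambda)$. The term containing $B$ is also $O(1/\lambda)$, so Eq. (29) follows. By Eq. (2), only finitely many levels have $\hbar$ above a given value, and these are absorbed in the constant.

*The scaling law.* Put $d=\Phi/\pi-j-\frac12$. By Eq. (2), $g$ lies between two positive multiples of $n^2$, while $X-\ln X=\ln(g/\lambda^2)$. Hence $l+X$ is comparable with $l+\ln(n+1)$, and Eq. (29) gives

$$d=O\!\left(\frac1{l+\ln(n+1)}\right).\tag{30}$$

With $y=\lambda/\sqrt g$, the definition (4) gives $\sqrt g\,{\cal N}(y)=\lambda+\Phi/\pi=n+d$. Equivalently,

$$(n+d)^2\alpha_{nl}={\cal A}\!\left(\frac\lambda{n+d}\right).\tag{31}$$

It remains to check that ${\cal A}$ is well defined and continuously differentiable. We have ${\cal N}'=1-T/\pi$, where $T(y)=\int(e^u-1)^{-1/2}dt$ is taken over the allowed region. This function is positive and continuous, and it tends to $\pi\sqrt2$ as $y\to e^{-1/2}$.

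For small $y$, use the above expansions of $m$ where $0\le u\le L$. The rest of the allowed region has length at most $X$ in $t$ and contributes $O(X^{-4})$. Since $\int_0^\infty(e^u-1)^{-1/2}du=\pi$, we obtain

$$T=\pi\left(1+\frac1X\right)+\tilde O(X^{-2}),\qquad Xe^{-X}=y^2 .\tag{32}$$

Thus ${\cal N}$ is continuously differentiable on the closed interval. Moreover, ${\cal N}-y{\cal N}'=({\cal N}-y)+yT/\pi>0$ there. The map $y\mapsto y/{\cal N}$ therefore has a continuously differentiable inverse on $[0,1]$, and ${\cal A}$ is positive and continuously differentiable. Equations (30) and (31) now prove Eq. (3).

*The leading error.* Suppose that $l/n\to0$, and put $\Lambda=\ln(n/\lambda)$. Then $X\sim2\Lambda\to\infty$, and the remainder in Eq. (29) is negligible compared with the term containing $B$. Equation (31) gives

$$n^2\alpha_{nl}={\cal A}\!\left(\frac\lambda n\right)\left[1+\frac{1+o(1)}{n\Lambda}\,B\!\left(\frac\lambda\Lambda\right)\right].\tag{33}$$

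The correction is positive and has exactly the order stated in Eq. (3). It is asymptotic to $1/(2n\ln n)$ when $\lambda\ll\ln n$, and to $1/(12n\lambda)$ when $\ln n\ll\lambda\ll n$.

For fixed $l$, integration of Eq. (32) gives ${\cal N}(y)=\sqrt{2/\pi}-[1+o(1)]\,y/[2\ln(1/y)]$. Combining this with Eq. (29), we find

$$\sqrt{\frac4{\pi\alpha_{nl}}}=n+\frac{l+o(1)}{2\ln n}\qquad(n\to\infty).\tag{34}$$

To summarize, every critical screening parameter of the Yukawa potential lies in the explicit interval (2), and all of them obey the single law (3), whose error is of the exact order shown by Eq. (33). These results concern thresholds rather than energies below threshold, and we have not calculated the absolute constant in Eq. (3). For an individual low level, the values in Refs. [1–6] are more precise than the interval (2). The present formulas instead give proved error bounds for the whole infinite family of levels.
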